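\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\title{The smallest singular value of random rectangular matrices\\ with dependent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\R^{N\times n}$, $N\ge n$, have independent rows of norm $O(\sqrt n)$. The entries within a row may be discrete and arbitrarily dependent. Suppose that the projection of each row onto each $k$-dimensional subspace lands in any given ball of radius $a\sqrt k$ with probability at most $b^k$, for one fixed pair $a>0$, $b<1$. We prove that for every $\eta>0$ and all $\eps\ge0$,
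\[
\Pr\big(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\big)\le(C\eps)^{N-n+1}+C(b+\eta)^N .
\]
Thus the Rudelson--Vershynin estimate follows from a small ball bound at a single scale, with no independence inside the rows. A refined statement gives the optimal base of the exponential term. It contains Tikhomirov's bound $(1/2+o(1))^n$ for the singularity of sign matrices, and it applies to rows drawn from bounded degree Ising models at any temperature. The proof replaces Littlewood--Offord theory by a Stein identity for a Gaussian channel and a comparison of consecutive scales.
\end{abstract}

\section{Introduction}

The smallest singular value of an $N\times n$ matrix $A$ with $N\ge n$ is
\[
\sigma_n(A)=\min_{x\in\bS^{n-1}}\norm{Ax}.
\]
For square Gaussian matrices it is of order $n^{-1/2}$ \cite{Ed}. For discrete matrices it vanishes with positive probability, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that this probability is exponentially small for random signs. Rudelson and Vershynin \cite{RV1,RV2} combined the two phenomena. For i.i.d.\ centered subgaussian entries of unit variance they proved
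\begin{equation}\label{eq:RV}
\Pr\big(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\big)\le(C\eps)^{N-n+1}+e^{-cN}.
\end{equation}
Tikhomirov \cite{T1} then found the correct exponential term for square sign matrices:
\begin{equation}\label{eq:T}
\Pr\big(\sigma_n(A)\le\eps/\sqrt n\big)\le C_\eta\eps+(1/2+\eta)^n
\end{equation}
for every $\eta>0$ and all large $n$.

Much later work asks which hypotheses these estimates really need. Livshyts \cite{L}, Livshyts, Tikhomirov and Vershynin \cite{LTV}, and Dabagia and Fernandez \cite{DF} removed identical distribution and subgaussian tails. In particular, \cite{DF} proves \eqref{eq:RV} at all aspect ratios for independent normalized entries with bounded $2+\beta$ moments. Independence of the entries is essential to these arguments. It turns the characteristic function of $\ip Xy$, for a row $X$, into a product, and Littlewood--Offord theory starts from that product.

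For nearly square matrices whose rows have dependent entries, the known results are mainly of two kinds. Some assume log-concavity or bounded densities \cite{AGLPT,T2,FLM}, so that anti-concentration is available at all scales from the outset. Others treat a particular discrete model, such as rows with a fixed sum \cite{Ng,Tr}, by building a Littlewood--Offord theory for it.

We show that neither densities nor a product structure are needed. Call a random vector $X\in\R^n$ \emph{$(a,b)$-nondegenerate} if
\begin{equation}\label{eq:nd}
\Pr\big(\norm{P_EX-v}\le a\sqrt k\big)\le b^k
\end{equation}
for every subspace $E$ of dimension $k\ge1$ and every $v\in E$. Here $P_E$ is the orthogonal projection. This is a metric form of Odlyzko's observation \cite{O} that a sign vector lies in a subspace of codimension $k$ with probability at most $2^{-k}$. It is preserved by rotations, translations and mixtures. For $k=1$ it allows $\ip Xy$ to have an atom of mass $b$.

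\begin{theorem}\label{thm:1}
Let $a,K,\eta>0$ and $b\in(0,1)$. There is $C=C(a,b,K,\eta)$ with the following property. Let $A\in\R^{N\times n}$, $N\ge n$, have independent $(a,b)$-nondegenerate rows, each of norm at most $K\sqrt n$ almost surely. Then for all $\eps\ge0$,
\[
\Pr\big(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\big)\le(C\eps)^{N-n+1}+C(b+\eta)^N.
\]
\end{theorem}

Only the cases $k=1$ and $k=n$ of \eqref{eq:nd} affect the base of the exponential. Theorem~\ref{thm:1} follows by taking $\varrho=b$ in the next statement.

\begin{theorem}\label{thm:2}
Let $a,K,\eta>0$ and $b,\varrho\in(0,1)$. There is $C=C(a,b,K,\varrho,\eta)$ with the following property. Let $A\in\R^{N\times n}$, $N\ge n$, have independent rows, and suppose that each row $X$ satisfies
\begin{itemize}
\item[\rm(A1)] $\norm X\le K\sqrt n$ almost surely;
\item[\rm(A2)] $\Pr(\norm{P_EX}\le a\sqrt k)\le b^k$ for every subspace $E$ of dimension $k\ge1$;
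\item[\rm(A3)] $\Pr(|\ip Xy|\le a)\le\varrho$ for all $y\in\bS^{n-1}$, and $\Pr(\norm{X-v}\le a\sqrt n)\le\varrho^n$ for all $v\in\R^n$.
\end{itemize}
Then for all $\eps\ge0$,
\begin{equation}\label{eq:main}
\Pr\big(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\big)\le(C\eps)^{N-n+1}+C(\varrho+\eta)^N.
\end{equation}
\end{theorem}

The two parts of (A3) correspond to two obvious causes of singularity: all rows may fall in one fixed hyperplane, or two rows of a square matrix may coincide. The base $\varrho$ cannot be lowered in general. For example, if the entries are i.i.d.\ with largest atom $\varrho$ at zero, then the first column vanishes with probability $\varrho^N$.

\textbf{Relation to earlier work.} Theorem~\ref{thm:2} gives \eqref{eq:RV} and the exponent in \eqref{eq:T} at once, at every aspect ratio, and the rows need not have the same law. It gives a new proof of \eqref{eq:T}. It also covers Markov random fields of bounded degree with no mixing assumption (Corollary~\ref{cor:mrf}), and random codewords of binary codes with linear dual distance (Corollary~\ref{cor:code}). We know of no earlier bound of the form \eqref{eq:RV} for either class.

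The theorem does not contain all earlier results. Because of (A1), it does not cover the heavy-tailed entries of \cite{L,LTV,DF}. For square matrices with i.i.d.\ discrete entries, finer information is available: the exact singularity asymptotics \cite{JSS,HSW}, and the sharp constant in front of $\eps$ for signs \cite{HC,G}.

\textbf{Outline of the argument and main obstacles.} The central task is to show that a unit normal $y$ to $n-1$ rows satisfies $\Pr(|\ip Xy|\le t)\le Ct$ for all $t\ge(\varrho+\eta)^n$, where $X$ is another row. The hypotheses give information only at the scale $t=a$. They also single out no coordinate system, so we cannot describe the exceptional vectors $y$ as compressible or arithmetically structured. We bound their size without describing them.

At constant scales, we show that the exceptional directions have arbitrarily small metric entropy (Theorem~\ref{thm:coarse}). Otherwise we could choose $Y$ uniformly from exponentially many separated exceptional directions and observe it in Gaussian noise. The posterior mean is nearly affine in the direction of a typical row. This yields a Stein identity for $\ip XY$, which forces anti-concentration.

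At small scales, we compare the smoothed density of $\ip Xy$ at zero at two consecutive scales. Only rows in a thin slab contribute to the difference. As long as the slab is wider than $(\varrho+\eta)^n$, the law of the row restricted to it still has exponentially small ball probabilities. This is where the exponent comes from. A moment bound for characteristic functions then shows that the two densities nearly agree, except on a set of $y$ that is too small to contain the normal (Theorem~\ref{thm:normal}).

Finally, Carath\'eodory's theorem reduces the rectangular problem to a single normal vector. No distance theorem in higher codimension is needed.

Several ideas come from earlier work. Counting exceptional vectors by sampling them is Tikhomirov's inversion of randomness \cite{T1}. It has been combined with high Fourier moments in \cite{HSW}, and with Gaussian sampling in \cite{G}, for independent entries. Lemma~\ref{lem:net} is a Gaussian version of Livshyts' random rounding \cite{L}. The Gaussian channel is the one behind Eldan's stochastic localization \cite{El,EM}, and the conditioning in Lemma~\ref{lem:pieces} is in the spirit of \cite{BKS}. Rao and Yehudayoff \cite{RY} proved anti-concentration of inner products for large subsets of the cube by a different method.

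Section~\ref{sec:pre} sets up notation and covering arguments, and Section~\ref{sec:ex} verifies the hypotheses in examples. Section~\ref{sec:mom} proves the moment bound. Sections~\ref{sec:coarse} and~\ref{sec:fine} treat constant and small scales. Theorem~\ref{thm:2} is proved in Section~\ref{sec:tall} for tall matrices and in Section~\ref{sec:square} for almost square ones.

\section{Preliminaries}\label{sec:pre}

Fix $a,b,K,\varrho,\eta$ and put $\varrho_1=\varrho+\eta$. We may assume $\varrho_1<1$. Constants $c,C>0$ depend only on these parameters unless we say otherwise, and may change from line to line. Condition (A3) forces $a<K$. We write $\norm\cdot$ for the Euclidean norm, $G$ for a standard Gaussian vector independent of everything else, and $\gamma_n$ for the standard Gaussian measure on $\R^n$. The rows of $A$ are $X_1,\dots,X_N$.

Add to each row an independent vector uniform in a ball of radius $\iota\le\min(a/2,1)$. This preserves (A1)--(A3) with $a/2$ and $K+1$ in place of $a$ and $K$, and it changes $\sigma_n(A)$ by at most $\iota\sqrt N$. Letting $\iota\to0$, we see that it suffices to prove Theorem~\ref{thm:2} for rows with densities. We call a random vector \emph{admissible} if it has a density and satisfies (A1)--(A3).

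The \emph{direction} of $X$ is $\theta=X/\norm X$. A \emph{direction law} is a finite mixture of laws of directions of admissible vectors. Every direction law $\mu$ satisfies
\begin{align}
\mu\big(\norm{P_E\theta}\le(a/K)\sqrt{k/n}\big)&\le b^k\qquad(\dim E=k),\label{eq:D1}\\
\mu\big(\norm{\theta-v}\le a/2K\big)&\le C\varrho^n\qquad(v\in\R^n).\label{eq:D2}
\end{align}
The first bound follows from (A1) and (A2). For the second, we may assume $\norm v\le2$. Round $\norm X$ to the nearest multiple $\ell$ of $a\sqrt n/2$. There are at most $C$ possible values of $\ell$, and $\norm{\theta-v}\le a/2K$ implies $\norm{X-\ell v}\le a\sqrt n$.

Let $\phi_t$ be the density of $N(0,t^2)$. Given a direction law $\mu$, define for $y\in\R^n$
\[
m(y,t)=\mu\big(|\ip\theta y|\le t\big),\qquad u(y,t)=\int\phi_t(\ip\theta y)\,d\mu(\theta).
\]
The natural normalization for $y$ is $y\in\mathbf S:=\sqrt n\,\bS^{n-1}$.

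\begin{lemma}\label{lem:u}
For all $y\in\R^n$ and $s,t>0$:
\begin{itemize}
\item[\rm(i)] $m(y,t)\le5t\,u(y,t)$, and $u(y,s)\le(t/s)u(y,t)$ if $s\le t$.
\item[\rm(ii)] If $m(y,x)\le L\max(x,t)$ for all $x>0$, then $u(y,s)\le L$ whenever $s\ge t$.
\item[\rm(iii)] $\E u(y+tG,s)=u(y,\sqrt{s^2+t^2})$, and for real $k\ge1$,
\[
\norm{u(y+tG,s)}_{L^k}\le\sqrt{1+kt^2/s^2}\;u\big(y,\sqrt{s^2+kt^2}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a pointwise comparison of kernels. Part (ii) follows from the formula $u(y,s)=\int_0^\infty m(y,x)|\phi_s'(x)|\,dx$. For (iii), note that $\ip\theta G$ is standard normal. The first identity is then the convolution rule for Gaussians. Also,
\[
\E\,\phi_s(x+t\ip\theta G)^k=(2\pi s^2)^{-k/2}(1+kt^2/s^2)^{-1/2}\exp\Big(-\frac{kx^2}{2(s^2+kt^2)}\Big).
\]
Take $k$th roots and apply Minkowski's inequality in $\theta$.
\end{proof}

The next lemma is a net argument that does not use the operator norm.

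\begin{lemma}\label{lem:net}
Let $M$ be a random matrix with $q$ columns and $\norm M_{HS}\le H\sqrt q$ almost surely. Let $T\subset\R^q$ be covered by $\mathcal N$ balls of radius $r$. Suppose that $h>0$ and $Z\subset\R^q$ satisfy $\Pr(y+hG/\sqrt q\in Z)\ge3/4$ for every $y\in T$. Then
\[
\Pr\big(\exists y\in T:\norm{My}\le hH\big)\le4\mathcal Ne^{r^2q/h^2}\sup_{z\in Z}\Pr\big(\norm{Mz}\le3hH\big).
\]
\end{lemma}

\begin{proof}
Fix $M$, and let $B=\{z\in Z:\norm{Mz}\le3hH\}$. If $y\in T$ and $\norm{My}\le hH$, then Markov's inequality gives $\Pr(y+hG/\sqrt q\in B)\ge1/2$. Let $x$ be a center within distance $r$ of $y$. The likelihood ratio of $y+hG/\sqrt q$ with respect to $x+hG/\sqrt q$ has second moment at most $e^{r^2q/h^2}$. By Cauchy--Schwarz,
\[
\Pr(x+hG/\sqrt q\in B)\ge\tfrac14e^{-r^2q/h^2}.
\]
Sum over the centers and take the expectation in $M$.
\end{proof}

When $T\subset\bS^{q-1}$ and $h\le1/4$, we may take $Z=\{z:\norm z\ge1/2\}$.

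\begin{lemma}\label{lem:low}
There are $\delta_*,r_*,c\in(0,1)$ such that the following holds. Let $A$ have $N\ge n/2$ independent admissible rows, and let $T\subset\bS^{n-1}$ be covered by $e^{\delta_*N}$ balls of radius $r_*$. Then
\[
\Pr\big(\exists y\in T:\norm{Ay}\le c\sqrt N\big)\le4\varrho_1^N.
\]
\end{lemma}

\begin{proof}
Choose $\lambda$ with $e^{-\lambda a^2/4}\le\eta/2$. For $\norm z\ge1/2$, (A3) gives $\E e^{-\lambda\ip{X_i}z^2}\le\varrho+\eta/2$. Hence
\[
\Pr\big(\norm{Az}\le3hK\sqrt N\big)\le\big(e^{9\lambda h^2K^2}(\varrho+\eta/2)\big)^N.
\]
Apply Lemma~\ref{lem:net} with $H=K\sqrt N$. Choose first $h$, and then $\delta_*$ and $r_*$, sufficiently small.
\end{proof}

Our last preliminary splits an arbitrary measure into pieces that are subgaussian away from a small subspace.

\begin{lemma}\label{lem:pieces}
Let $\nu$ be a measure of mass at most one on the unit ball of $\R^n$. Let $\kappa\ge1$ and $m_*\in(0,1)$. Then $\nu=\nu_0+\sum_{j\ge1}m_j\nu_j$, where $\nu_0$ is a positive measure of mass at most $m_*$, each $\nu_j$ with $j\ge1$ is a probability measure, and $m_j\ge m_*e^{-n/\kappa}$. Moreover, for each $j\ge1$ there is a subspace $U_j$ of dimension at most $n/\kappa$ such that
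\begin{equation}\label{eq:sg}
\nu_j\big(|\ip\theta v|>s\big)\le e^{1-s^2n/\kappa}\qquad\text{for all unit }v\perp U_j\text{ and all }s>0.
\end{equation}
\end{lemma}

\begin{proof}
Start with a probability measure and $U=\{0\}$. If \eqref{eq:sg} fails for some $v$ and $s$, condition on $\{|\ip\theta v|>s\}$, add $v$ to $U$, and repeat. A failure requires $s^2>\kappa/n$.

After steps with parameters $(v_1,s_1),\dots,(v_\ell,s_\ell)$, we have conditioned on a set of measure at least $\exp(-n\sum s_i^2/\kappa)$. The $v_i$ are orthonormal, so each point of this set satisfies $\sum s_i^2\le\sum\ip\theta{v_i}^2\le1$. Thus the process stops after at most $n/\kappa$ steps, at a set of measure at least $e^{-n/\kappa}$.

Apply this to the normalization of $\nu$ and remove the resulting piece. Continue while the remaining mass exceeds $m_*$.
\end{proof}

\section{Nondegeneracy of some dependent models}\label{sec:ex}

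This section is not used in the proof of Theorem~\ref{thm:2}. It uses Talagrand's convex concentration inequality and the Hanson--Wright inequality; see \cite{V}.

We call $X$ a \emph{Markov random field} on a graph if, for every independent set $I$, the coordinates in $I$ are conditionally independent given the others. Ising and Potts models are examples.

\begin{corollary}\label{cor:mrf}
Fix a finite set $S\subset\R$, an integer $\Delta\ge0$ and $\varrho\in(0,1)$. Let the rows of $A$ be independent Markov random fields with values in $S^n$, on graphs of maximum degree at most $\Delta$. Suppose that each coordinate, conditioned on all the others, takes each value with probability at most $\varrho$. Then \eqref{eq:main} holds for every $\eta>0$, with $C=C(S,\Delta,\varrho,\eta)$.
\end{corollary}

\begin{proof}
Condition (A1) is clear. Partition the coordinates of a row $X$ into $\Delta+1$ independent sets. Given the complement of one of them, its coordinates are independent and bounded, with variances at least $c$.

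If $\dim E=k$, some class $I$ has $\sum_{j\in I}\norm{P_Ee_j}^2\ge k/(\Delta+1)$. Conditioned on $X_{I^c}$, the function $f=\norm{P_EX}$ is convex and $1$-Lipschitz, with $\E f^2\ge ck$. By Talagrand's inequality, it has subgaussian deviations of constant size about its median. For small $a$ this gives $\Pr(f\le a\sqrt k)\le e^{-ck}$ when $k$ is large. It also gives $\norm f_{L^4}\le C\norm f_{L^2}$, so the Paley--Zygmund inequality yields $\Pr(f\le a\sqrt k)\le1-c$ for every $k$. This proves (A2).

Let $s$ be the smallest gap in $S$, and let $y$ be a unit vector. If some $|y_j|>2a/s$, then conditioning on the other coordinates gives $\Pr(|\ip Xy|\le a)\le\varrho$. Otherwise, apply the Berry--Esseen theorem on a class with $\norm{y_I}^2\ge1/(\Delta+1)$. It bounds the probability by $Ca$, which is at most $\varrho$ for small $a$.

Finally, each point of $S^n$ has probability at most $\varrho^n$. A point within distance $a\sqrt n$ of $v$ differs from a closest point to $v$ in at most $4a^2n/s^2$ coordinates. So there are at most $(1+\eta/2)^n$ such points when $a$ is small. Hence (A3) holds with $\varrho+\eta/2$, and Theorem~\ref{thm:2} applies.
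\end{proof}

Taking $S=\{-1,1\}$, $\Delta=0$ and $\varrho=1/2$ recovers \eqref{eq:T} and extends it to all aspect ratios.

\begin{corollary}\label{cor:code}
Fix $\delta\in(0,1)$ and let $n\ge n_0(\delta)$. Suppose that the rows of $A$ are independent sign vectors, and that any $\lfloor\delta n\rfloor$ coordinates of a row are independent and uniform. Then \eqref{eq:main} holds with additive term $Ce^{-cN}$, where $c,C$ depend only on $\delta$.
\end{corollary}

\begin{proof}
Let $Q=\norm{P_EX}^2-k$. For even $\ell\le\delta n/2$, the moment $\E Q^\ell$ is the same as for independent signs. The Hanson--Wright inequality therefore gives $\norm Q_{L^\ell}\le C(\sqrt{\ell k}+\ell)$. Taking $\ell=2\lfloor ck\rfloor$ gives $\Pr(\norm{P_EX}^2\le k/2)\le e^{-ck}$ for large $k$. For bounded $k$, use $\E\norm{P_EX}^4\le3k^2$ and the Paley--Zygmund inequality. This proves (A2) and the first half of (A3). The second half follows as in the previous proof, since each atom has mass at most $2^{-\lfloor\delta n\rfloor}$.
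\end{proof}

\section{Moments of characteristic functions}\label{sec:mom}

Write $\widehat\nu(x)=\int e^{i\ip\theta x}\,d\nu(\theta)$. The following estimate takes the place of the product formula.

\begin{proposition}\label{prop:mom}
Let $\delta>0$ and $r\in(0,1)$. There is $c=c(\delta,r)>0$ such that the following holds for $n\ge n_0(\delta,r)$. Let $\nu$ be a measure of mass at most one on the unit ball, giving mass at most $e^{-\delta n}$ to every ball of radius $r$. Then for all $x_0\in\R^n$, $\lambda\in\R$ and real $p\ge2$,
\[
\E|\widehat\nu(x_0+\lambda G)|^p\le\Big(1+\frac{cp\min(\lambda^2,n)}n\Big)^{-cn}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pieces} with $m_*=e^{-\delta n/4}$ and $\kappa=1+(4/\delta)\log(5e/r)$. Fix a piece $\nu_j$, and let $P$ be the projection onto $U_j^\perp$. Put $D=P(\theta-\theta')$, where $\theta,\theta'$ are independent with law $\nu_j$. Covering the unit ball of $U_j$ by $(5/r)^{n/\kappa}$ balls of radius $r/2$ shows that
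\[
\Pr(\norm D\le r/2)\le(5/r)^{n/\kappa}e^{-\delta n}/m_j\le e^{-\delta n/2}.
\]
For $s_0=\delta n/r^2$ we get $\E e^{-2s_0\norm D^2}\le2e^{-\delta n/2}\le e^{-\delta n/4}$. By Jensen's inequality,
\[
\E e^{-2s\norm D^2}\le e^{-sr^2/4}\qquad(0\le s\le s_0).
\]
Since $D$ is symmetric, \eqref{eq:sg} gives $\E e^{-4s\ip xD}\le e^{Hs^2\norm x^2}$ for all $x$, with $H=C\kappa/n$. Let $0\le s\le\min(s_0,1/H)$. By Cauchy--Schwarz,
\[
\E e^{-s\norm{x+D}^2}\le e^{-sr^2/8}e^{-s(1-Hs/2)\norm x^2}\le e^{-sr^2/8}\exp\Big(-\frac{s\norm x^2}{1+Hs}\Big).
\]
Iterating this for independent copies $D_1,\dots,D_\ell$ yields
\[
\E e^{-s\norm{D_1+\dots+D_\ell}^2}\le\exp\Big(-\frac{r^2}8\sum_{i=0}^{\ell-1}\frac s{1+iHs}\Big)\le(1+\ell Hs)^{-r^2/(8H)}.
\]
Take $\ell=\lfloor p/2\rfloor\ge p/4$ and $s=\min(\lambda^2/2,s_0,1/H)$. Expanding $|\widehat\nu_j|^{2\ell}$ and integrating over $G$ gives
\[
\E|\widehat\nu_j(x_0+\lambda G)|^p\le\E|\widehat\nu_j(x_0+\lambda G)|^{2\ell}\le\E e^{-s\norm{D_1+\dots+D_\ell}^2}.
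\]
Therefore, for some $c_0=c_0(\delta,r)>0$,
\[
\norm{\widehat\nu_j(x_0+\lambda G)}_{L^p}\le Q:=\big(1+c_0p\min(\lambda^2,n)/n\big)^{-c_0n/p}.
\]

Since $Q\ge e^{-c_0^2n}$, we may decrease $c_0$ so that $\sqrt Q\ge2m_*$. Let $m_0\le m_*$ be the mass of $\nu_0$. By Minkowski's inequality,
\[
\norm{\widehat\nu(x_0+\lambda G)}_{L^p}\le(1-m_0)Q+m_0\le\sqrt Q.
\]
The last step holds because the difference of its two sides is $(1-\sqrt Q)\big(\sqrt Q-m_0(1+\sqrt Q)\big)\ge0$. The proposition follows with $c=c_0/2$.
\end{proof}

As a first application, we show that approximate linear relations among the rows involve many rows.

\begin{lemma}\label{lem:left}
There is $c_1\in(0,1)$ such that the following holds for large $n$ and $n\le N\le2n$. If $A$ has independent admissible rows, then with probability at least $1-4\varrho_1^n$, every $w\in\bS^{N-1}$ with $\norm{A^\top w}\le c_1\sqrt n$ has at least $c_1N$ coordinates of modulus at least $c_1/\sqrt N$.
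\end{lemma}

\begin{proof}
We first show that, for a sufficiently small constant $\rho$ and every unit vector $w$,
\begin{equation}\label{eq:fixedw}
\Pr\big(\norm{A^\top w}\le\rho a\sqrt n\big)\le\varrho^n.
\end{equation}
If some $|w_i|\ge\rho$, condition on the other rows and use (A3). Otherwise, let $\nu_i$ be the law of $\xi_i=X_i/(K\sqrt n)$. The event in \eqref{eq:fixedw} implies $\norm{\sum w_i\xi_i}\le\rho$. By Markov's and H\"older's inequalities, its probability is at most
\[
e^{n/2}\,\E e^{-n\norm{\sum w_i\xi_i}^2/2\rho^2}\le e^{n/2}\prod_{i:\,w_i\ne0}\Big(\E\big|\widehat\nu_i(w_i\sqrt nG/\rho)\big|^{1/w_i^2}\Big)^{w_i^2}.
\]
By (A3), Proposition~\ref{prop:mom} applies to each $\nu_i$ with $r=a/K$ and $\delta=\log(1/\varrho)$. It bounds the right side by $e^{n/2}(1+c/\rho^2)^{-cn}$, which is at most $\varrho^n$ for small $\rho$.

The unit vectors with fewer than $c_1N$ coordinates of modulus at least $c_1/\sqrt N$ are covered by $(3e/c_1^2)^{c_1N}$ balls of radius $2c_1$. Apply Lemma~\ref{lem:net} to this set with $M=A^\top$, $H=K\sqrt n$, $h=\rho a/6K$ and $Z=\{\norm z\ge1/2\}$. By \eqref{eq:fixedw}, for $c_1\le hK$ the failure probability is at most
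\[
4\big((3e/c_1^2)^{2c_1}e^{8c_1^2/h^2}\varrho\big)^n.
\]
This is at most $4\varrho_1^n$ when $c_1$ is small.
\end{proof}

\section{Anti-concentration at constant scales}\label{sec:coarse}

For independent entries, the Berry--Esseen theorem shows that only compressible vectors can have poor anti-concentration at constant scales. The next theorem is a substitute that needs no coordinates. It is essential that $L_0$ does not depend on $t_0$.

\begin{theorem}\label{thm:coarse}
For $\delta,r\in(0,1)$ there is $L_0=L_0(\delta,r)\ge1$ with the following property. Let $t_0\in(0,1)$ and $n\ge n_0(\delta,r,t_0)$, and let $\mu$ be a direction law. Then the set
\[
\{y\in\mathbf S:u(y,s)>L_0\text{ for some }s\ge t_0\}
\]
can be covered by $e^{\delta n}$ balls of radius $r\sqrt n$.
\end{theorem}

\begin{proof}
We will find $L_1=L_1(\delta,r)\ge1$ such that, for every fixed $t\in(0,1]$ and large $n$, the set
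\[
\mathcal S_t=\{y\in\mathbf S:m(y,t)>L_1t\}
\]
is covered by $e^{\delta n/2}$ balls of radius $r\sqrt n$. Applying this to the finitely many values $t=2^jt_0\le1$ and using Lemma~\ref{lem:u}(ii) then gives the theorem with $L_0=2L_1$.

Suppose that no such cover exists. Then $\mathcal S_t$ contains more than $e^{\delta n/2}$ points at mutual distance at least $r\sqrt n$. Below, $o(1)$ refers to $n\to\infty$ with $\delta,r,t$ fixed, uniformly in $\mu$.

\emph{Step 1: passing to one piece.} Apply Lemma~\ref{lem:pieces} to $\mu$ with $\kappa=n^{1/10}$ and $m_*=t$. There are $e^{o(n)}$ pieces, each of weight $e^{-o(n)}$. For every $y\in\mathcal S_t$, some piece gives mass more than $(L_1-1)t$ to the slab $\{|\ip\theta y|\le t\}$. For each piece, the ball of radius $\sqrt n$ in $U_j$ is covered by $(3\sqrt n/t)^{n^{9/10}}=e^{o(n)}$ balls of radius $t$.

By the pigeonhole principle, there are a piece $\nu$ with subspace $U$, a point $v\in U$, and an $r\sqrt n$-separated set $\mathcal Y\subset\mathbf S$ with $|\mathcal Y|\ge e^{\delta n/4}$, such that
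\begin{equation}\label{eq:Y}
\nu\big(|\ip\theta y|\le t\big)>(L_1-1)t,\qquad\norm{P_Uy-v}\le t\qquad(y\in\mathcal Y).
\end{equation}
Let $\theta\sim\nu$ and $\vartheta=P_{U^\perp}\theta$. If $\vartheta'$ is an independent copy of $\vartheta$, then \eqref{eq:sg} gives
\begin{equation}\label{eq:third}
\E|\ip\vartheta{\vartheta'}|^3\le C(\kappa/n)^{3/2}.
\end{equation}

\emph{Step 2: a Gaussian channel.} Let $Y$ be uniform on $\mathcal Y$ and independent of $\theta$. Put
\[
\tau^2=8/\delta,\qquad Z=Y+\tau G,\qquad M(Z)=\E[Y\mid Z].
\]
The mutual information of $Y$ and $Z$ is at most $n/2\tau^2=\delta n/16$. We claim that
\begin{equation}\label{eq:mmse}
\E\norm{Y-M(Z)}^2\ge r^2n/8.
\end{equation}
Otherwise, the point of $\mathcal Y$ nearest to $M(Z)$ would equal $Y$ with probability at least $1/2$. Fano's inequality would then make the mutual information at least $\delta n/8-\log2$, a contradiction for large $n$.

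Bayes' formula gives $\nabla M(z)=\tau^{-2}\operatorname{Cov}(Y\mid Z=z)$. By Gaussian integration by parts,
\[
J(y):=\E\big[M(y+\tau G)G^\top\big]=\tau\,\E\nabla M(y+\tau G)
\]
is positive semidefinite. Since $\norm M\le\sqrt n$, Bessel's inequality gives $\norm{J(y)}_{HS}^2\le n$, and hence $\tr J(y)\le n$. By \eqref{eq:mmse}, $\E\tr J(Y)\ge2\alpha n$, where $\alpha=r^2/16\tau$. It follows that $\tr J(Y)\ge\alpha n$ with probability at least $\alpha$.

For such a value of $Y$, the Hilbert--Schmidt bound shows that $J(Y)$ has at least $\alpha^2n/4$ eigenvalues of size at least $\alpha/2$. Intersect the span of the corresponding eigenvectors with $U^\perp$. This gives a subspace $E$ of dimension at least $\alpha^2n/8$ for which
\[
\beta:=\vartheta^\top J(Y)\vartheta\ge(\alpha/2)\norm{P_E\theta}^2.
\]
By \eqref{eq:D1}, we have $\beta\ge\beta_0:=\alpha^3a^2/16K^2$ outside a set of $\theta$ of $\nu$-measure at most $e^{o(n)}b^{\alpha^2n/8}=o(1)$. Together with \eqref{eq:Y}, this gives
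\begin{equation}\label{eq:lower}
\Pr\big(|\ip\theta Y|\le t,\ \beta\ge\beta_0\big)\ge\alpha(L_1-1)t-o(1).
\end{equation}

\emph{Step 3: a Stein identity.} Fix $\theta$. Put $V=\ip\vartheta Y$, $\zeta=\ip\vartheta G$ and $v_0=\ip\theta v$. By \eqref{eq:Y}, the event $|\ip\theta Y|\le t$ implies $|V+v_0|\le2t$. For $\omega\in\R$ define
\begin{align*}
h_\theta&=\exp\big(i\omega\tau\zeta+\omega^2\tau^2\norm\vartheta^2/2\big)-1-i\omega\tau\zeta,\\
W&=\E\big[\ip\vartheta{Y-M(Z)}\mid Y\big],\qquad R_\omega=\E\big[\ip\vartheta{M(Z)}h_\theta\mid Y\big].
\end{align*}
The vector $Y-M(Z)$ is orthogonal to every function of $Z$, and in particular to $e^{i\omega\ip\vartheta Z}=e^{i\omega V}e^{i\omega\tau\zeta}$. Multiply this relation by $e^{\omega^2\tau^2\norm\vartheta^2/2}$ and integrate first over $G$. Since $\E[\ip\vartheta{M(Z)}\zeta\mid Y]=\beta$, we obtain
\begin{equation}\label{eq:stein}
i\omega\tau\,\E\big[\beta e^{i\omega V}\big]=\E\big[We^{i\omega V}\big]-\E\big[R_\omega e^{i\omega V}\big].
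\end{equation}
Here $\E W=0$. Since $M(Z)$ estimates $Y$ at least as well as $Z$ does, we also have $\E|W|\le(\E\ip\vartheta{Y-Z}^2)^{1/2}\le\tau$.

Consider the Fej\'er kernel
\[
\psi(x)=2\Big(\frac{\sin(x/2)}{x/2}\Big)^2=\int_{-1}^12(1-|\omega|)e^{i\omega x}\,d\omega.
\]
It is at least one on $[-2,2]$. The function $\Psi(x)=\int_0^x\psi(x'/t)\,dx'$ is bounded by $2\pi t$. Multiply \eqref{eq:stein} by $2t(1-t|\omega|)e^{i\omega v_0}/(i\omega)$ and integrate over $|\omega|\le1/t$. Because $\E W=0$, the first term on the right becomes $\E[W\Psi(V+v_0)]$. Thus
\begin{equation}\label{eq:upper}
\E\big[\beta\,\psi((V+v_0)/t)\big]\le2\pi t+\frac{2t}\tau\int_{-1/t}^{1/t}\frac{\E|R_\omega|}{|\omega|}\,d\omega.
\end{equation}

\emph{Step 4: the remainder.} Now fix $Y$ and $\omega$, and average over $\theta$. A Gaussian computation gives
\[
\E_G\,h_\theta\overline{h_{\theta'}}=e^x-1-x,\qquad x=\omega^2\tau^2\ip\vartheta{\vartheta'}.
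\]
Choose unimodular numbers $\chi_\theta$ with $|R_\omega|=\chi_\theta R_\omega$. We use Cauchy--Schwarz in $G$, the bound $|e^x-1-x|\le x^2e^{|x|}$, and \eqref{eq:third}:
\begin{align*}
\E_\theta|R_\omega|&\le\sqrt n\,\big(\E_G\norm{\E_\theta[\chi_\theta h_\theta\vartheta]}^2\big)^{1/2}\\
&\le\sqrt n\,\omega^2\tau^2e^{\omega^2\tau^2/2}\big(\E|\ip\vartheta{\vartheta'}|^3\big)^{1/2}
\le C\omega^2\tau^2e^{\omega^2\tau^2/2}n^{-7/40}.
\end{align*}
So the last term of \eqref{eq:upper} is $o(1)$ after averaging over $\theta$. Since $\beta\ge0$, comparing \eqref{eq:lower} with \eqref{eq:upper} gives
\[
\alpha\beta_0(L_1-1)t\le2\pi t+o(1).
\]
This is false for $L_1=2+2\pi/(\alpha\beta_0)$ and large $n$.
\end{proof}

\section{Anti-concentration at small scales}\label{sec:fine}

Throughout this section $\mu$ is a direction law. We let $A'$ be an $(n-1)\times n$ matrix with independent admissible rows, and assume that the average of the laws of their directions is at most $2\mu$.

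\begin{theorem}\label{thm:normal}
There are constants $L,C$ such that for large $n$, with probability at least $1-C\varrho_1^n$, every $y\in\mathbf S\cap\ker A'$ satisfies
\[
u(y,s)\le L\qquad\text{for all }s\ge2\varrho_1^n.
\]
\end{theorem}

In the next two lemmas we fix $L\ge1$ and allow the constants, and the lower bound on $n$, to depend on $L$. They do not depend on the scale $t\in[\varrho_1^n,1/4]$. Put
\[
g=g(t)=\max(t,n^{-2}),\qquad F(z)=u(z,t)-u(z,\sqrt3\,t).
\]

\subsection{Comparing two consecutive scales}

\begin{lemma}\label{lem:jump}
Let $B=\{z\in\R^n:F(z)\ge g/2,\ m(z,4n^3t)\le30Ln^3t\}$. Then $\gamma_n(B)\le(Cg^c)^n$ for large $n$.
\end{lemma}

\begin{proof}
Put $r=a/2K$ and $\delta=\frac12\log(\varrho_1/\varrho)$. Let $c$ be the corresponding constant in Proposition~\ref{prop:mom}, and let $p=cn/10$. For a measure $\nu$ satisfying the hypothesis of that proposition, define $F_\nu$ like $F$, with $\nu$ in place of $\mu$. Then
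\[
F_\nu(z)=\frac1{2\pi}\int_\R\widehat\nu(\xi z)\big(e^{-t^2\xi^2/2}-e^{-3t^2\xi^2/2}\big)\,d\xi.
\]
By Minkowski's inequality and Proposition~\ref{prop:mom}, for all $z_0\in\R^n$ and $s>0$,
\begin{equation}\label{eq:Fp}
\norm{F_\nu(z_0+sG)}_{L^p}\le\int_\R\frac{t^2\xi^2e^{-t^2\xi^2/2}\,d\xi}{\big(1+c'\min(s^2\xi^2,n)\big)^{10}}\le C\Big(\frac{t^2}{s^3}+\frac1{n^{10}t}\Big).
\end{equation}

Suppose first that $t\ge n^{-2}$. By \eqref{eq:D2} we may take $\nu=\mu$. With $z_0=0$ and $s=1$, we get $\norm{F(G)}_{L^p}\le Cg^2$. Markov's inequality gives $\gamma_n(B)\le(Cg)^p$.

Now let $t<n^{-2}$, so that $g=n^{-2}$. Put $s=n^2t$ and $w=2ns=2n^3t$. Write a standard Gaussian vector as $z=z_0+sG$, where $z_0\sim N(0,(1-s^2)I)$ is independent of $G$. Condition on $z_0$. We discard the event $\norm G>n$, which has probability at most $e^{-n^2/4}$. Then $|\ip\theta{z-z_0}|\le w/2$ for all unit vectors $\theta$.

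Consider the slab $\Sigma=\{\theta:|\ip\theta{z_0}|\le w\}$. If $z\in B$, then $\mu(\Sigma)\le m(z,2w)\le15Lw$. We may therefore restrict attention to values of $z_0$ with $\mu(\Sigma)\le15Lw$. The measure $\nu=\mu|_\Sigma/(15Lw)$ depends only on $z_0$ and has mass at most one. By \eqref{eq:D2}, it gives each ball of radius $r$ mass at most
\[
C\varrho^n/t\le C(\varrho/\varrho_1)^n\le e^{-\delta n}.
\]
So \eqref{eq:Fp} applies to $\nu$.

Directions outside $\Sigma$ satisfy $|\ip\theta z|\ge n^3t$. They contribute at most $\phi_t(n^3t)\le e^{-n^6/2}/t\le g/4$ to $F(z)$. Hence $z\in B$ implies $15LwF_\nu(z)\ge g/4$. On the other hand, \eqref{eq:Fp} gives
\[
\norm{15LwF_\nu(z_0+sG)}_{L^p}\le Cn^3t\Big(\frac1{n^6t}+\frac1{n^{10}t}\Big)\le Cn^{-3}.
\]
By Markov's inequality, $\gamma_n(B)\le(C/n)^p+e^{-n^2/4}$. This has the required form.
\end{proof}

\subsection{The normal vector}

\begin{lemma}\label{lem:transfer}
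Let $\mathcal D_t$ be the set of $y\in\mathbf S$ such that
\[
u(y,s)\le L\ \text{ for all }s\ge\sqrt2\,t,\qquad u(y,\sqrt2\,t)-u(y,2t)\ge g.
\]
Then $\Pr(\mathcal D_t\cap\ker A'\ne\emptyset)\le(Cg^c)^n$ for large $n$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the matrix whose rows $\theta_i$ are the directions of the rows of $A'$. Put $q=g^2/48L^2$ and $\Lambda^2=4\log(2/q)$. With $B$ as in Lemma~\ref{lem:jump}, define the deterministic set
\[
B'=\{z\in B:\norm z\le2\sqrt n,\ u(z,\Lambda t)\le4L\}.
\]
Fix $\Theta$, suppose that $y\in\mathcal D_t\cap\ker\Theta$, and put $z=y+tG$. We make four observations.
\begin{itemize}
\item By Lemma~\ref{lem:u}(iii), $\E F(z)\ge g$ and $\E F_+(z)^2\le\E u(z,t)^2\le3L^2$. By Cauchy--Schwarz, $\Pr(F(z)\ge g/2)\ge g^2/12L^2=4q$.
\item By Lemma~\ref{lem:u}(iii) with $k=\Lambda^2$, we have $\Pr(u(z,\Lambda t)>4L)\le(\sqrt2/4)^{\Lambda^2}\le q$.
\item By Jensen's inequality, $\E e^{\norm{\Theta G}^2/4n}\le\sqrt2$. Hence $\Pr(\norm{\Theta z}>\Lambda t\sqrt n)\le q$.
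\item Outside an event of probability $e^{-n/2}\le q$, we have $\norm G\le2\sqrt n$. In that case $\norm z\le2\sqrt n$, and Lemma~\ref{lem:u}(i) gives $m(z,4n^3t)\le m(y,6n^3t)\le30Ln^3t$.
\end{itemize}
Thus, with probability at least $q$, we have $z\in B'$ and $\norm{\Theta z}\le\Lambda t\sqrt n$. The density of $z$ is at most $(2\pi t^2)^{-n/2}$. So whenever $\mathcal D_t$ meets $\ker\Theta$,
\begin{equation}\label{eq:vol}
\operatorname{vol}\{z\in B':\norm{\Theta z}\le\Lambda t\sqrt n\}\ge qt^n.
\end{equation}

For a fixed $z\in B'$, independence of the rows and the AM--GM inequality give
\[
\Pr\big(\norm{\Theta z}\le\Lambda t\sqrt n\big)\le e^{n/2}\prod_{i=1}^{n-1}\E e^{-\ip{\theta_i}z^2/2\Lambda^2t^2}\le e^{n/2}\big(2\sqrt{2\pi}\,\Lambda t\cdot4L\big)^{n-1}.
\]
Also $\operatorname{vol}(B')\le C^n\gamma_n(B)$, since $B'$ lies in the ball of radius $2\sqrt n$. Taking expectations in \eqref{eq:vol}, we obtain
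\[
\Pr(\mathcal D_t\cap\ker A'\ne\emptyset)\le\frac{(C\Lambda)^n\gamma_n(B)}{qt}.
\]
Here $1/(qt)\le C^n$ and $\Lambda\le C\sqrt{\log(1/g)}$. The claim now follows from Lemma~\ref{lem:jump}, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $L_0=L_0(\delta_*/2,r_*)$ be given by Theorem~\ref{thm:coarse}, and put $L=\sqrt2(L_0+1)$. With this $L$, choose $t_0\le1/4$ so small that the bound in Lemma~\ref{lem:transfer} is at most $\varrho^n$ whenever $t\le t_0$ and $n$ is large. This order of choices is possible because $L_0$ does not depend on $t_0$.

Put $s_j=2^{-j/2}t_0$ and $t_j=s_j/\sqrt2$ for $j\ge1$, and let $s_0=t_0$. Consider the at most $Cn$ indices $j\ge1$ with $t_j\ge\varrho_1^n$. For large $n$, the sum of $g(t_j)$ over these indices is at most $2t_0+C/n\le1$.

By Theorem~\ref{thm:coarse} and Lemmas~\ref{lem:low} and~\ref{lem:transfer}, outside an event of probability $4\varrho_1^{n-1}+Cn\varrho^n$, every $y\in\mathbf S\cap\ker A'$ has two properties. First, $u(y,s)\le L_0$ for all $s\ge t_0$. Second, $y$ lies in none of the sets $\mathcal D_{t_j}$.

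We show by induction that $u(y,s_j)\le L_0+\sum_{1\le i\le j}g(t_i)$. If this holds at all smaller indices, then Lemma~\ref{lem:u}(i) gives $u(y,s)\le L$ for all $s\ge s_j=\sqrt2\,t_j$. Since $y\notin\mathcal D_{t_j}$, it follows that $u(y,s_j)<u(y,s_{j-1})+g(t_j)$. This completes the induction. The last $s_j$ is less than $2\varrho_1^n$, so the theorem follows.
\end{proof}

\section{Smallest singular value: tall case}\label{sec:tall}

From now on $d=N-n+1$. When $d$ is proportional to $N$, constant scales suffice.

\begin{proposition}\label{prop:tall}
For each $\delta_0>0$ there are $c,C>0$, which may depend on $\delta_0$, such that the following holds. If $A$ has independent admissible rows and $d\ge\delta_0N$, then
\[
\Pr\big(\sigma_n(A)\le c\sqrt N\big)\le C\varrho_1^N.
\]
\end{proposition}

\begin{proof}
We may assume that $N$ is large, so that $N-n\ge\delta_0N/2$. Let $\mu$ be the average of the laws of the directions of the rows. Put $L_0=L_0(\delta_*,r_*)$, and let $t\in(0,1)$ be a constant to be chosen.

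If $n$ is bounded in terms of $t$, then for large $N$ Lemma~\ref{lem:low} applies to the whole sphere. So assume that $n$ is large, and in particular that $\varrho^n\le t$. Let
\[
T=\{y\in\bS^{n-1}:u(\sqrt n\,y,s)\le L_0\text{ for all }s\ge t\}.
\]
Theorem~\ref{thm:coarse} and Lemma~\ref{lem:low} take care of $\bS^{n-1}\setminus T$.

On $T$ we use Lemma~\ref{lem:net} with $r=h=t$, $\mathcal N=(3/t)^n$, $H=K\sqrt N$ and
\[
Z=\{z:u(\sqrt n\,z,Kt/a)\le4L_0\}.
\]
The hypothesis on $Z$ follows from Lemma~\ref{lem:u}(iii) and Markov's inequality. By (A3), outside an event of probability $\varrho^n$ we have $\norm{X_i}>a\sqrt n$, and then $|\ip{X_i}z|\ge a|\ip{\theta_i}{\sqrt n\,z}|$. For $z\in Z$, the AM--GM inequality therefore gives
\[
\Pr\big(\norm{Az}\le3tK\sqrt N\big)\le e^{9N/2}\prod_{i=1}^N\E e^{-\ip{X_i}z^2/2t^2K^2}\le e^{9N/2}(\varrho^n+CL_0t)^N.
\]
Consequently,
\[
\Pr\big(\exists y\in T:\norm{Ay}\le tK\sqrt N\big)\le C_0^Nt^{N-n},
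\]
where $C_0$ does not depend on $t$. Choose $t$ so that $C_0t^{\delta_0/2}\le\varrho$.
\end{proof}

Since $\sqrt{N+1}-\sqrt n\le\sqrt N$, this proves \eqref{eq:main} for $d\ge\delta_0N$ and $\eps\le c$. For $\eps>c$, the bound is trivial once $C\ge1/c$.

\section{Smallest singular value: almost square case}\label{sec:square}

Assume now that $d\le N/2$ and that $n$ is large. Then $N\le2n$. For $J\subset\{1,\dots,N\}$ with $|J|=d$, let $A_J$ be the matrix formed by the rows in $J$. Let $y_J$ be a unit normal to the other $n-1$ rows. Since the rows have densities, $y_J$ is almost surely unique up to sign, and $\sigma_n(A)>0$ almost surely.

The next lemma is a version of invertibility via distance \cite{RV1,RV2}. It uses the theorem of Haussler and Welzl \cite{HW} in the following form. If a family of sets has VC dimension at most $D$, and each of its members has probability at least $c_1$, then $\lceil C(c_1)D\rceil$ independent samples meet all its members with probability at least $1/2$.

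\begin{lemma}\label{lem:reduce}
Let $c_1$ be as in Lemma~\ref{lem:left}. For $\eps\le c_1$,
\[
\Pr\big(\sigma_n(A)\le\eps d/\sqrt N\big)\le4\varrho_1^n+C^d\max_{|J|=d}\Pr\big(\norm{A_Jy_J}_1\le\eps d/c_1\big).
\]
\end{lemma}

\begin{proof}
Fix a matrix $A$ that satisfies the conclusion of Lemma~\ref{lem:left} and has $\sigma_n(A)\le\eps d/\sqrt N$. Let $w_1,\dots,w_n\in\R^N$ be its left singular vectors, in decreasing order of singular value. The subspace $\Omega=\{w_1,\dots,w_{n-1}\}^\perp$ has dimension $d$. Every unit vector $w\in\Omega$ satisfies $\norm{A^\top w}\le\sigma_n(A)\le c_1\sqrt n$. Hence each of the sets
\[
\{i:|w_i|\ge c_1/\sqrt N\},\qquad w\in\Omega,\ \norm w=1,
\]
has at least $c_1N$ elements. These sets are cut out of the points $P_\Omega e_i$ by unions of two half-spaces of $\Omega$, so their VC dimension is at most $Cd$.

Let $I$ be the set of values of $\ell=\lceil Cd\rceil$ independent uniform indices in $\{1,\dots,N\}$. With probability at least $1/2$, the set $I$ meets all the sets above. In that case the polytope $\operatorname{conv}\{\pm P_\Omega e_i:i\in I\}$ contains the ball of radius $c_1/\sqrt N$ in $\Omega$. In particular $|I|\ge d$.

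The ray through $w_n$ leaves this polytope through a facet. By Carath\'eodory's theorem, the exit point is a convex combination of at most $d$ vertices. So there are $J\subset I$ with $|J|=d$, and $x\in\R^N$ supported on $J$, such that
\[
P_\Omega x=w_n,\qquad\norm x_1\le\sqrt N/c_1.
\]
Since $x-w_n$ is a combination of $w_1,\dots,w_{n-1}$, we have $x=Az$ for some $z$ with $\norm z\ge1/\sigma_n(A)$. This $z$ is orthogonal to the rows outside $J$, so $z/\norm z=\pm y_J$. Therefore
\[
\norm{A_Jy_J}_1=\norm x_1/\norm z\le\eps d/c_1.
\]

The set $I$ is independent of $A$, and
\[
\sum_{|J|=d}\Pr(J\subset I)\le\binom Nd(\ell/N)^d\le(e\ell/d)^d\le C^d.
\]
A union bound over $J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may assume that $N$ is large and $\eps\le c_1$. Suppose first that $d\le N/2$, and fix $J$ with $|J|=d$. Let $\mu$ give total weight $1/2$ to the direction laws of the rows in $J$ and total weight $1/2$ to those of the other rows, uniformly within each group. Put $\eps'=\max(\eps,\varrho_1^n)$.

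Condition on the rows outside $J$. By Theorem~\ref{thm:normal} and Lemma~\ref{lem:u}(i), except on an event of probability $C\varrho_1^n$,
\[
m(\sqrt n\,y_J,x)\le10L\max(x,\eps')\qquad\text{for all }x>0.
\]
Using $\Pr(\norm{X_i}\le a\sqrt n)\le\varrho^n$ once more, we get
\[
\frac1d\sum_{i\in J}\E e^{-|\ip{X_i}{y_J}|/\eps'}\le\varrho^n+2\int_0^\infty e^{-x}\,m\big(\sqrt n\,y_J,\eps'x/a\big)\,dx\le C\eps'.
\]
The rows in $J$ are independent, so the Markov and AM--GM inequalities give
\[
\Pr\big(\norm{A_Jy_J}_1\le\eps d/c_1\big)\le e^{d/c_1}(C\eps')^d+C\varrho_1^n.
\]
Since $\sqrt{N+1}-\sqrt n\le d/\sqrt N$, Lemma~\ref{lem:reduce} now yields a constant $C_2\ge1$ such that, whenever $d\le N/2$,
\[
\Pr\big(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\big)\le(C_2\eps)^d+C_2^d\varrho_1^n.
\]

Choose $\delta_0\in(0,1/2]$ with $(C_2/\varrho_1)^{\delta_0}\le1+\eta$. If $d\le\delta_0N$, then
\[
C_2^d\varrho_1^n\le(C_2/\varrho_1)^d\varrho_1^N\le(\varrho+2\eta)^N.
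\]
If $d>\delta_0N$, we use Proposition~\ref{prop:tall} instead. Replacing $\eta$ by $\eta/2$ gives \eqref{eq:main} in all cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLPT} R. Adamczak, O. Gu\'edon, A. Litvak, A. Pajor and N. Tomczak-Jaegermann. Condition number of a square matrix with i.i.d.\ columns drawn from a convex body. \emph{Proc. Amer. Math. Soc.} 140, 2012.

\bibitem{BKS} B. Barak, P. Kothari and D. Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. \emph{Proceedings of STOC}, 2017.

\bibitem{DF} M. Dabagia and M. Fernandez V. The smallest singular value of inhomogenous random rectangular matrices. arXiv preprint, August 2024.

\bibitem{Ed} A. Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.} 9, 1988.

\bibitem{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709.

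\bibitem{El} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.

\bibitem{FLM} M. Fernandez V, G. V. Livshyts and S. Mui. On the smallest singular value of log-concave random matrices. arXiv:2508.17745.

\bibitem{G} S. Gong. The Spielman--Teng bound with the optimal exponential rate. arXiv:2612.05941.

\bibitem{HW} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.

\bibitem{HC} H. He and G. Cheng. The smallest singular value of a random sign matrix: the Spielman--Teng conjecture. arXiv:2611.32090.

\bibitem{HSW} X. Hu, Z. Song and X. Wu. Sharp singularity asymptotics for discrete random matrices. arXiv:2609.39463.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney. Singularity of discrete random matrices. \emph{Geom. Funct. Anal.} 31, 2021.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8, 1995.

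\bibitem{L} G. V. Livshyts. The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding. \emph{J. Anal. Math.} 145, 2021.

\bibitem{LTV} G. V. Livshyts, K. Tikhomirov and R. Vershynin. The smallest singular value of inhomogeneous square random matrices. \emph{Ann. Probab.} 49, 2021.

\bibitem{Ng} H. H. Nguyen. On the singularity of random combinatorial matrices. \emph{SIAM J. Discrete Math.} 27, 2013.

\bibitem{O} A. M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47, 1988.

\bibitem{RY} A. Rao and A. Yehudayoff. Anti-concentration and the exact gap-Hamming problem. arXiv:2201.01374.

\bibitem{RV1} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218, 2008.

\bibitem{RV2} M. Rudelson and R. Vershynin. Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} 62, 2009.

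\bibitem{T1} K. Tikhomirov. Singularity of random Bernoulli matrices. \emph{Ann. of Math.} 191, 2020.

\bibitem{T2} K. Tikhomirov. Invertibility via distance for non-centered random matrices with continuous distributions. arXiv:1707.09656.

\bibitem{Tr} T. Tran. The smallest singular value of random combinatorial matrices. arXiv:2007.06318.

\bibitem{V} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
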